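# Dual bases for double cosets in infinite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Ko, Libedinsky and Patimo proved that the Frobenius extension attached to a parabolic double coset in a finite Coxeter group has dual bases, one of which lies in the image of a Demazure operator. They conjectured the same for all reflection faithful realizations of all Coxeter groups. We extend their theorem to every Coxeter group, at every point with finite stabilizer. For realizations that are reflection faithful in Soergel's sense, this proves the conjecture outside codimension two. That bound is sharp, so the conjecture itself is false. In fact it fails for every infinite Coxeter group with all $m_{st}$ finite. In characteristic zero we determine exactly when the conclusion holds for faithful realizations of irreducible affine Weyl groups and of universal Coxeter groups. In particular, it holds for all double cosets in the generic $q$-deformed realization of the affine symmetric group.

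## 1. Introduction

### Setting

Let $(W,S)$ be a Coxeter system of finite rank. Let $V$ be a realization over a field $\Bbbk$, with roots $\alpha_s\in V$, coroots $\alpha_s^\vee\in V^*$ and Cartan matrix $a_{st}=\langle\alpha_s^\vee,\alpha_t\rangle$. Put $R=\operatorname{Sym}(V)$, with $V$ in degree $1$, and $\partial_sf=(f-sf)/\alpha_s$. For each $w\in W$, define $\partial_w$ by composing along a chosen reduced word.

A subset $I\subset S$ is *finitary* if $W_I$ is finite. In that case $w_I$ is its longest element, $R^I=R^{W_I}$ and $\partial_I=\partial_{w_I}$. To *rescale* is to replace $(\alpha_s,\alpha_s^\vee)$ by $(\lambda_s\alpha_s,\lambda_s^{-1}\alpha_s^\vee)$ with $\lambda_s\in\Bbbk^\times$. We assume throughout:

> **(H)** For each finitary $L$, the restriction of the realization to $W_L$ is faithful, it is balanced after rescaling, and $\partial_L:R\to R^L$ is surjective.

These are the standing assumptions of [EKLP], imposed only on finite parabolic subgroups.

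Let $I,J$ be finitary and let $p\in W_I\backslash W/W_J$. Write $\underline p$ for its minimal element and put $K=I\cap\underline pJ\underline p^{-1}$. Then $R^I\subset R^K$ is a Frobenius extension with trace $\partial^K_I=\partial_{w_Iw_K}$, and $\partial_{\underline p}(R^J)\subset R^K$ [EKLP, Theorem 4.3, Lemma 4.12]. We study the following property.

> $(\star\star)_p$: There are homogeneous dual bases of $R^K$ over $R^I$, one of which lies in $\partial_{\underline p}(R^J)$.

We say that $V$ satisfies $(\star\star)$ if this holds for all $I,J,p$. For $\underline p=1$ it is the condition $(\star)$ of Elias–Snyder–Williamson [ESW].

### Previous results

The best previous result is the main theorem of [EKLP]. It generalizes Demazure's theorem [De] and was developed for the construction of singular light leaves [EKLP2].

**Theorem** [EKLP, Theorem 4.15]. *If $I\cup J\subset L$ and $p\subset W_L$ for some finitary $L$, then $(\star\star)_p$ holds.*

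Beyond finite groups, [EKLP, Lemma 4.22] treats the identity coset in a dihedral group. Conjecture 4.24 of that paper asserts that every reflection faithful realization satisfies $(\star\star)$. Remark 4.26 asks whether the two conditions are equivalent. I know of no later work that extends the theorem or decides either question.

We use Soergel's definition: $V$ is *reflection faithful* if it is faithful and the elements whose fixed space is a hyperplane are exactly the reflections of $W$. This implies the version in [EKLP], which asks that distinct reflections $r$ have distinct fixed hyperplanes $H_r$.

Every Coxeter system has a real reflection faithful realization with $a_{st}=-2\cos(\pi/m_{st})$, linearly independent roots and linearly independent coroots [So, Proposition 2.1]. We call it *Soergel's realization*. It satisfies all the assumptions of [EKLP].

### New results

Define the $R^I$-modules
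$$M_p=R^I\cdot\partial_{\underline p}(R^J),\qquad C_p=R^K/M_p.$$
We will see that $(\star\star)_p$ is equivalent to $C_p=0$. A *point* is an element $\xi\in\operatorname{Hom}_\Bbbk(V,F)$, where $F$ is a field extension of $\Bbbk$. Elements of $R$ can be evaluated at points, and $W$ acts on points.

**Theorem A.** *Let $I\cup J\subset L\subset S$ and $p\subset W_L$, where $W_L$ may be infinite.*

1. *Let $\xi$ be a point with finite stabilizer in $W_L$. There is a homogeneous $g\in R^I$ with $g(\xi)\ne0$ such that $R^K[g^{-1}]$ has homogeneous dual bases over $R^I[g^{-1}]$, one of which lies in $\partial_{\underline p}(R^J)$.*
2. *If $V$ is reflection faithful, the support of $C_p$ has codimension at least two in $\operatorname{Spec}R^I$. Moreover, the trace pairing induces an isomorphism $R^K\cong\operatorname{Hom}_{R^I}(M_p,R^I)$.*
3. *Codimension exactly two occurs for Soergel's realization of $\tilde A_2$. In particular, Conjecture 4.24 of [EKLP] is false.*

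The theorem of [EKLP] is the case $\xi=0$ of part 1, since $g$ is then a nonzero constant.

The next result is a converse to that theorem. Call $V$ *symmetrizable* if $e_sa_{st}=e_ta_{ts}$ for some $e_s\in\Bbbk^\times$.

**Theorem B.** *Let $\operatorname{char}\Bbbk=0$ and let $V$ be symmetrizable.*

1. *If all $m_{st}$ are finite, then $V$ satisfies $(\star\star)$ if and only if $W$ is finite.*
2. *Suppose that $W$ is infinite and irreducible and that $V$ satisfies $(\star\star)$. Then deleting the edges labelled $\infty$ from the Coxeter graph leaves a disjoint union of diagrams of type $A$. Each deleted edge joins end vertices of two different such diagrams.*

So the conjecture fails for every infinite irreducible Coxeter group that has no label $\infty$, and for every one that has a finite label at least $4$.

In type $\tilde A_{n-1}$ with $n\ge3$, index $S$ cyclically and put $q=\prod_{i\in\mathbb Z/n}(-a_{i+1,i})$. This scalar is unchanged by rescaling. The realizations with $q\neq1$ are unbalanced. Up to a change of parameter, they are the ones used in the quantum Satake equivalence [El, EJY, ET].

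**Theorem C.** *Let $W$ be an irreducible affine Weyl group with $|S|\ge3$.*

1. *Over any field, if $W$ has type $\tilde A_{n-1}$ and $q$ is not a root of unity, then $V$ satisfies $(\star\star)$.*
2. *In characteristic zero, $(\star\star)$ fails in all other cases.*
3. *Let $\operatorname{char}\Bbbk=0$, and let $V$ be symmetrizable with linearly independent coroots. Let $W_J$ be the finite Weyl group. For every $I$ and $p$, the minimal number of generators of $C_p$ is*
$$|W_I/W_K|-\ell(w_I)+\ell(w_K)-1.$$

**Theorem D.** *Let $\operatorname{char}\Bbbk=0$, let $m_{st}=\infty$ for all $s\ne t$, and let $V$ be faithful. Then $(\star\star)$ holds if and only if the hyperplanes $H_s$, for $s\in S$, are distinct. This can happen when two distinct reflections of $W$ have the same fixed hyperplane.*

Thus reflection faithfulness, in either sense, is neither sufficient nor necessary for $(\star\star)$.

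The proofs use the functionals $f\mapsto(\partial_wf)(0)$, the components of the characteristic map of [BGG, De, KK]. It is well known that this map need not be surjective for infinite groups; see [Pa] for related phenomena for Soergel modules. This alone does not decide $(\star\star)$. For example, the groups of rank at least three in Theorem D have exponential growth, so their characteristic maps are never surjective.

## 2. A rank formula

We use the following facts. Rescaling changes each $\partial_w$ only by a nonzero scalar, so they hold under (H).

**(F1)** The composite $\partial_x\partial_y$ is a nonzero multiple of $\partial_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and is zero otherwise. We have $\partial_s(fg)=\partial_s(f)g+s(f)\partial_s(g)$. For $w\in W_L$, the operator $\partial_w$ is linear over the $W_L$-invariants.

**(F2)** Let $K\subset I$ be finitary, and let $X$ be the set of minimal representatives of $W_I/W_K$. Choose a homogeneous $P_I$ with $\partial_IP_I=1$. For $x\in W_I$ put $b_x=\partial_{x^{-1}w_I}P_I$, which has degree $\ell(x)$. Then $\{b_x\}_{x\in X}$ is a basis of $R^K$ over $R^I$ [EKLP, Proposition 4.10]. By (F1), for $x,x'\in W_I$,
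$$\partial_xb_x\in\Bbbk^\times,\qquad \partial_{x'}b_x=0\quad\text{if }x'\ne x\text{ and }\ell(x')\ge\ell(x).\tag{2.1}$$

**(F3)** If $K$ is attached to $p$ as above and $x\in X$, then $\ell(x\underline pw_J)=\ell(x)+\ell(\underline p)+\ell(w_J)$. This is due to Kilmoyer and Howlett; see [EKLP, §2.4].

For a point $\xi$ with values in $F$, define an $F$-linear functional on $F\otimes_\Bbbk R$ by
$$D^\xi_w(f)=(\partial_wf)(\xi).$$
Write $D_w=D_w^0$. The functional $D_w$ vanishes outside degree $\ell(w)$. If $w\in W_L$, it also vanishes on the ideal generated by the $W_L$-invariants of positive degree.

**Proposition 2.1.** *Regard $F$ as an $R^I$-algebra by evaluation at $\xi$. Then*
$$\dim_F(F\otimes_{R^I}C_p)=|X|-\dim_F\operatorname{span}\{D^\xi_{x\underline pw_J}:x\in X\}.\tag{2.2}$$
*Moreover, the following are equivalent:*

1. *$(\star\star)_p$ holds;*
2. *$C_p=0$;*
3. *the functionals $D_{x\underline pw_J}$, for $x\in X$, are linearly independent;*
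4. *the restrictions $D_{x\underline p}|_{R^J}$, for $x\in X$, are linearly independent.*

*Proof.* By (F2), the map
$$F\otimes_{R^I}R^K\longrightarrow F^X,\qquad 1\otimes h\longmapsto\big((\partial_xh)(\xi)\big)_{x\in X}$$
has a triangular matrix with nonzero diagonal. It is therefore an isomorphism. Since $R^J=\partial_J(R)$, the image of $F\otimes_{R^I}M_p$ is spanned by the vectors $\big((\partial_x\partial_{\underline p}\partial_Jf)(\xi)\big)_x$ with $f\in R$. By (F1) and (F3), $\partial_x\partial_{\underline p}\partial_J$ is a nonzero multiple of $\partial_{x\underline pw_J}$. This proves (2.2).

Taking $\xi=0$ and using the graded Nakayama lemma gives (2)⇔(3). Surjectivity of $\partial_J$ gives (3)⇔(4), and (1)⇒(2) is clear.

If $C_p=0$, choose homogeneous elements of $\partial_{\underline p}(R^J)$ that map to a basis of $R^K/R^I_+R^K$. They form a basis of the graded free module $R^K$. This basis has a dual basis because the trace pairing is perfect. Hence (2)⇒(1). ∎

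## 3. Proof of Theorem A

The next proof localizes the triangular expansion of Demazure operators used in [De, KK].

**Proposition 3.1.** *If $\xi$ has finite stabilizer in $W$, then the functionals $D_w^\xi$, for $w\in W$, are linearly independent.*

*Proof.* Extend scalars so that $F=\Bbbk$.

*Step 1: moving the point.* Let $s\in S$ and $sw>w$. From $s=1-\alpha_s\partial_s$ we obtain
$$D^{s\xi}_{sw}=D^\xi_{sw},\qquad D^{s\xi}_w=D^\xi_w-c\,\alpha_s(\xi)D^\xi_{sw}$$
for a scalar $c$. Hence the assertion depends only on the orbit of $\xi$. By Tits' theorem, every finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup [BB, Theorem 4.5.3]. So we may assume that the stabilizer of $\xi$ lies in $W_T$, with $T$ finitary.

Let $O=W_T\xi$ and let $\mathfrak a\subset R$ be the ideal of this finite set. Then $\mathfrak a^N$ consists of the polynomials that vanish to order at least $N$ at every point of $O$. Since $\mathfrak a$ is $W_T$-stable, the Leibniz rule gives $\partial_s\mathfrak a^N\subset\mathfrak a^{N-1}$ for $s\in T$. Fix $N=\ell(w_T)+1$. Then
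$$D^\xi_x(\mathfrak a^N)=0\qquad(x\in W_T).\tag{3.1}$$
The assumption on the stabilizer also gives
$$y^{-1}O\cap z^{-1}O=\emptyset\qquad\text{if }W_Ty\ne W_Tz.\tag{3.2}$$

*Step 2: isolating one coset.* Suppose there is a nontrivial relation. By (F1) we can write it as
$$\sum_{x,v}c_{x,v}\,D_x^\xi(\partial_vf)=0\qquad\text{for all }f\in R,\tag{3.3}$$
where $x\in W_T$ and $v$ runs over minimal representatives of $W_T\backslash W$. Let $y$ have maximal length among the $v$ that occur with a nonzero coefficient.

Expanding a reduced word gives $\partial_v=\sum_z\gamma_{v,z}\,z$ with $\gamma_{v,z}\in\operatorname{Frac}R$. Only $z=v$ and elements shorter than $v$ occur, and $\gamma_{v,v}^{-1}$ is a product of nonzero linear forms. Let $\Delta\in R\setminus\{0\}$ be a common denominator of the $\gamma_{v,z}$ with $\ell(v)\le\ell(y)$. Put $N'=N+\deg\Delta$.

Let $h\in R$ be arbitrary. No $z\ne y$ with $\ell(z)\le\ell(y)$ lies in $W_Ty$. So by (3.2) and the Chinese remainder theorem, there is $f\in R$ with
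$$yf\equiv\gamma_{y,y}^{-1}h\pmod{\mathfrak a^{N'}},\qquad zf\in\mathfrak a^{N'}\quad\text{for }z\ne y,\ \ell(z)\le\ell(y).$$
Then $\Delta(\partial_yf-h)\in\mathfrak a^{N'}$. Likewise $\Delta\,\partial_vf\in\mathfrak a^{N'}$ for $v\ne y$ with $\ell(v)\le\ell(y)$.

Orders of vanishing add under multiplication, and $\Delta$ vanishes to order at most $\deg\Delta$ at any point. Hence $\partial_yf-h$ and these $\partial_vf$ lie in $\mathfrak a^N$. By (3.1) and (3.3),
$$\sum_{x\in W_T}c_{x,y}D_x^\xi(h)=0\qquad\text{for all }h\in R.$$
Choose $x$ of minimal length with $c_{x,y}\ne0$, and take $h=b_x$, formed for $W_T$. This contradicts (2.1). ∎

**Proof of A(1).** Apply Proposition 3.1 to $W_L$. By (2.2), $F\otimes_{R^I}C_p=0$. Choose homogeneous elements of $\partial_{\underline p}(R^J)$ that map to a basis of $F\otimes_{R^I}R^K$. Let $g\in R^I$ be their determinant with respect to $\{b_x\}_{x\in X}$.

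Then $g$ is homogeneous and $g(\xi)\ne0$. The chosen elements form a basis after inverting $g$. The trace pairing remains perfect after localization, so this basis has a dual basis. ∎

**Proof of A(2).** Let $\mathfrak q\subset R^I$ be a prime of height at most one, and let $\mathfrak P\subset R$ lie over it. The extension is integral, so $\mathfrak P$ has height at most one. Hence $\dim(V\cap\mathfrak P)\le1$.

Let $\xi$ be the point $V\to\operatorname{Frac}(R/\mathfrak P)$. If $w$ fixes $\xi$, then $(w-1)V\subset V\cap\mathfrak P$. By reflection faithfulness, $w$ is the identity or a reflection. The sign character is therefore injective on the stabilizer of $\xi$, so the stabilizer has order at most two. Part 1 gives $(C_p)_{\mathfrak q}=0$.

The ring $R^I$ is normal, so it satisfies Serre's condition $S_2$. The codimension bound thus gives $\operatorname{Hom}(C_p,R^I)=\operatorname{Ext}^1(C_p,R^I)=0$. Consequently
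$$R^K\cong\operatorname{Hom}_{R^I}(R^K,R^I)\cong\operatorname{Hom}_{R^I}(M_p,R^I).\qquad∎$$

**Proof of A(3).** Take Soergel's realization of $\tilde A_2$, with $S=\{s_0,s_1,s_2\}$. Let $I=J=\{s_1,s_2\}$ and $\underline p=s_0$. Then $K=\emptyset$. The vector $c=\alpha_0^\vee+\alpha_1^\vee+\alpha_2^\vee$ is fixed by $W$.

Let $Z\subset V^*$ be the codimension two subspace defined by $\alpha_1=\alpha_2$ and $\alpha_0+\alpha_1+\alpha_2=0$. Take $\xi\in Z$ with $a=\alpha_1(\xi)\ne0$, and put $\eta_i=s_i\xi$ for $i=1,2$. Then $\alpha_0(\eta_i)=-a$ and $(\alpha_1+\alpha_2)(\eta_i)=a$. Hence
$$s_0\eta_i=\eta_i+a\alpha_0^\vee=s_1s_2s_1\eta_i+ac\in W_J(\xi+ac).$$
For $f\in R^J$ it follows that
$$(\partial_{s_0}f)(\eta_i)=\frac{f(\xi+ac)-f(\xi)}{a},$$
which is independent of $i$. So every element of $M_p$ takes equal values at $\eta_1$ and $\eta_2$.

If $g\in R^I$ annihilates $C_p$, then $g\alpha_1\in M_p$. Since $\alpha_1(\eta_1)=-a$ and $\alpha_1(\eta_2)=2a$, this forces $g(\xi)=0$. Such $\xi$ are dense in $Z$. The support of $C_p$ therefore contains the image of $Z$ under the finite map $\operatorname{Spec}R\to\operatorname{Spec}R^I$. This image has codimension two. ∎

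## 4. Proof of Theorem B

In this section $\operatorname{char}\Bbbk=0$.

Let $s\ne t$ with $m_{st}<\infty$. The roots $\alpha_s,\alpha_t$ are independent, since otherwise $st$ would act unipotently with finite order, hence trivially. By Maschke's theorem, $V$ is the direct sum of their span and the subspace fixed by $s$ and $t$. So the $2\times2$ Cartan submatrix is invertible. Taking the trace of $st$ gives
$$a_{st}a_{ts}=2+\zeta+\zeta^{-1}\tag{4.1}$$
for a primitive $m_{st}$-th root of unity $\zeta$. If $m_{st}=2$, then $st=-1$ on the span of the two roots, so $a_{st}=a_{ts}=0$.

For $L\subset S$, let $\bar V$ have basis $\{\omega_s\}_{s\in L}$. Take the dual basis as coroots and $\bar\alpha_t=\sum_{s\in L}a_{st}\omega_s$ as roots. Put $\bar R=\operatorname{Sym}(\bar V)$. Define a ring map $\pi:R\to\bar R$ by
$$\pi(v)=\sum_{s\in L}\langle\alpha_s^\vee,v\rangle\omega_s\qquad(v\in V).$$

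**Lemma 4.1.** *The space $\bar V$ is a realization of $W_L$ satisfying (H). Its functionals $\bar D_w$ satisfy $D_w=\bar D_w\circ\pi$ for $w\in W_L$.*

*Proof.* The map $\pi$ sends $\alpha_s$ to $\bar\alpha_s$ and commutes with each $s\in L$, hence with $\partial_s$. If $m_{st}<\infty$, invertibility of the Cartan submatrix splits $\bar V$ into the plane spanned by $\bar\alpha_s,\bar\alpha_t$ and a subspace fixed by $s,t$. The map $\pi$ identifies this plane with the corresponding plane in $V$. So the Coxeter relations hold on $\bar V$.

The kernel of $\pi|_V$ is fixed by $W_L$. An element of a finite parabolic subgroup acting trivially on $\bar V$ is therefore unipotent on $V$, hence trivial. Balancedness depends only on the Cartan matrix. Finally, $\partial_J(\pi P_J)=1$ for finitary $J\subset L$. ∎

Assume now that $V$ is symmetrizable. Let $J\ne\emptyset$ be finitary, and let $2=d_1\le d_2\le\dots\le d_{|J|}$ be the degrees of $W_J$. Define integers $h_d$ by
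$$\sum_{d\ge0}h_dz^d=\frac1{(1-z)\prod_{i\ge2}(1-z^{d_i})}.$$
In particular, $h_d=1$ for $d<d_2$.

**Lemma 4.2.** *Let $r\in S\setminus J$ and $L=J\cup\{r\}$. The restrictions $D_w|_{R^J}$, for $w\in W_L$ of length $d$, span a space of dimension at most $h_d$.*

*Proof.* Since $\pi(R^J)\subset\bar R^J$, it suffices to treat $\bar V$. Consider the usual quadratic form $Q=\sum_{s\in L}e_s^{-1}\omega_s\bar\alpha_s$. It is nonzero, because $\omega_s^2$ has coefficient $2/e_s$. For $t\in L$,
$$\partial_tQ=-e_t^{-1}\bar\alpha_t+\sum_{s\in L}e_s^{-1}a_{ts}\omega_s=0.$$
So $Q$ is $W_L$-invariant, and the restrictions factor through the degree $d$ part of $\bar R^J/Q\bar R^J$.

We have $\sum_{x\in W_J}z^{\ell(x)}=\prod_i\frac{1-z^{d_i}}{1-z}$ [Hu, §3.15], and $\dim\bar V=|J|+1$. By (F2), the Hilbert series of $\bar R^J$ is $(1-z)^{-1}\prod_{i\ge1}(1-z^{d_i})^{-1}$. Passing to the quotient by $Q$ multiplies this series by $1-z^2$. ∎

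A *rigid walk* is a sequence $r=r_1,r_2,\dots,r_d$ in $L$ with two properties. Consecutive terms are adjacent in the Coxeter graph, and there is no alternating run $s,t,s,\dots$ of $m_{st}$ consecutive terms.

The word $r_d\cdots r_1$ then admits no braid move and no cancellation. By Tits' solution of the word problem [BB, Theorem 3.3.1], it is the unique reduced word for its product. It ends in $r\notin J$, so the product is minimal in its coset modulo $W_J$.

**Lemma 4.3.** *Suppose $(\star\star)$ holds. Let $I\subset L$ be nonempty and finitary, let $d\ge2$, and suppose that $r_1,\dots,r_{d-1},s$ is a rigid walk for every $s\in I$. Then $|I|\le h_d$.*

*Proof.* The element $w=r_{d-1}\cdots r_1$ has no left descent in $I$ and no right descent in $J$. So it is the minimal element of $p=W_IwW_J$. For $s\in I$, the element $sw$ is minimal in $swW_J$, so $sw\ne wt$ for all $t\in J$. Thus $K=\emptyset$ and $X=W_I$. By Proposition 2.1, the restrictions $D_{sw}|_{R^J}$, for $s\in I$, are independent. Now apply Lemma 4.2. ∎

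Assume for the rest of this section that $(\star\star)$ holds. An irreducible finite Coxeter group has exactly one degree equal to $2$. It has a degree equal to $3$ only in type $A_n$ with $n\ge2$, and then exactly one [Hu, §3.7]. Lemma 4.3 with $d=2$ gives:

> **(†)** If $J$ is finitary and connected, then every $r\notin J$ has at most one neighbour in $J$.

**Proof of B(1).** For finite $W$, property $(\star\star)$ holds by Theorem A(1). For the converse we prove:

> **(‡)** Every subset of $S$ in which all $m_{st}$ are finite is finitary.

Let $L$ be a minimal counterexample. Then $|L|\ge3$ and every proper subset of $L$ is finitary. By Lannér's classification, $W_L$ is irreducible affine or compact hyperbolic [Da, §6.9; Hu, §§2.5, 6.9]. Its graph is either a cycle or one of the trees in the table below. Cycles are excluded by (†).

For each tree we choose a leaf $r$, put $J=L\setminus\{r\}$, and follow the path $r=r_1,\dots,r_j$ into the tree. In each of the following situations there are two rigid walks with $d$ terms that differ only in their last term.

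- **(i)** The vertex $r_j$ has two neighbours other than $r_{j-1}$. Continue to either one. Here $d=j+1$.
- **(ii)** The edge $r_{j-1}r_j$ has label at least $4$, and $r_j$ has another neighbour. Continue to that neighbour or return to $r_{j-1}$. Here $d=j+1$.
- **(iii)** The edge $r_{j-1}r_j$ has label at least $5$, and $j\ge3$. Return to $r_{j-1}$, then go to $r_j$ or to $r_{j-2}$. Here $d=j+2$.

In the table, $[m_1,m_2,\dots]$ denotes a path with these labels, and an initial $3^{1,1}$ denotes a fork of two edges labelled $3$. For these diagrams $r$ is a leaf at the left end. For the named affine diagrams, $r$ is the affine vertex. The types $\tilde C_2=[4,4]$ and $\tilde G_2=[3,6]$ are included in the first two rows.

| Graph of $L$ | Type of $J$ | Case | $j$ | $d$ | $d_2$ |
|---|---|---|---|---|---|
| $[m',m]$, $4\le m'\le m$ | $I_2(m)$ | (ii) | 2 | 3 | $m$ |
| $[3,m]$, $m\ge6$ | $I_2(m)$ | (iii) | 3 | 5 | $m$ |
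| $\tilde B_n$, $n\ge3$ | $B_n$ | (i) | 2 | 3 | 4 |
| $\tilde C_n$, $n\ge3$ | $B_n$ | (ii) | 2 | 3 | 4 |
| $\tilde D_n$, $n\ge4$ | $D_n$ | (i) | 2 | 3 | 4 |
| $\tilde E_6$ | $E_6$ | (i) | 3 | 4 | 5 |
| $\tilde E_7$ | $E_7$ | (i) | 4 | 5 | 6 |
| $\tilde E_8$ | $E_8$ | (i) | 6 | 7 | 8 |
| $\tilde F_4$ | $F_4$ | (ii) | 4 | 5 | 6 |
| $[3,5,3]$ | $H_3$ | (ii) | 3 | 4 | 6 |
| $[4,3,5]$, $[5,3,5]$ | $H_3$ | (ii) | 2 | 3 | 6 |
| $[3^{1,1},5]$ | $H_3$ | (i) | 2 | 3 | 6 |
| $[3,3,3,5]$ | $H_4$ | (iii) | 5 | 7 | 12 |
| $[4,3,3,5]$, $[5,3,3,5]$ | $H_4$ | (ii) | 2 | 3 | 12 |
| $[3^{1,1},3,5]$ | $H_4$ | (i) | 2 | 3 | 12 |

In every row $d<d_2$, so $h_d=1$. The last terms of the two walks form a finitary set of size two, since all labels in $L$ are finite. This contradicts Lemma 4.3. ∎

**Proof of B(2).** Let $\Gamma$ be the Coxeter graph with its $\infty$-edges deleted.

Suppose an $\infty$-edge joins two vertices of one component of $\Gamma$. Choose a shortest path $v_0,\dots,v_j$ in $\Gamma$ whose ends satisfy $m_{v_0v_j}=\infty$. Then $j\ge2$. By minimality and (‡), the connected set $\{v_1,\dots,v_j\}$ is finitary. It contains two neighbours of $v_0$, contradicting (†).

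By (‡), every component of $\Gamma$ is therefore finitary. Since $W$ is infinite and irreducible, every component meets an $\infty$-edge.

Let $J$ be a component, and let $t\in J$ and $r\notin J$ satisfy $m_{rt}=\infty$. Let $N$ be the set of neighbours of $t$ in $J$. By (†), $r$ commutes with every element of $N$, so $I=N\cup\{r\}$ is finitary. The walk $r,t,s$ is rigid for every $s\in I$. Lemma 4.3 gives
$$|N|+1\le h_3=1+\#\{i:d_i=3\}.$$
Hence either $J=\{t\}$, or $J$ has type $A$ and $|N|=1$. ∎

## 5. Proof of Theorem C

### The deformed realization

Let $\Bbbk$ be any field, let $q\in\Bbbk^\times$, and let $W$ have type $\tilde A_{n-1}$ with $n\ge3$. We use a variant of the monomial model of [EJY].

Let $V_q$ have basis $x_1,\dots,x_n$, and extend the indices to $\mathbb Z$ by $x_{i+n}=qx_i$. View $W$ as the group of affine permutations of $\mathbb Z$, acting by $w(x_i)=x_{w(i)}$. Take $\alpha_i=x_i-x_{i+1}$ for $1\le i\le n$. This realization has parameter $q$. It satisfies (H), because in the basis $x_{j+1},\dots,x_{j+n}$ the generators other than $s_j$ act by the permutation realization of $S_n$.

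Suppose $q\ne1$. The roots then form a basis of $V_q$, and $V_q$ has no nonzero invariant vector. So its Cartan matrix is invertible.

Now let $V$ be any realization with the same parameter $q\neq1$. We have $a_{ij}a_{ji}=1$ for adjacent vertices and $a_{ij}=0$ for distinct nonadjacent ones. We can therefore rescale $V$ to have the same Cartan matrix as $V_q$. Invertibility of this matrix gives
$$V\cong V_q\oplus V^W.\tag{5.1}$$

**Proposition 5.1.** *Let $V=V_q$, where $q$ is not a root of unity, and put $e=x_1\cdots x_n$. For every $d$, the functionals $D_w$ with $\ell(w)=d$ form a basis of the dual of $(R/eR)_d$.*

*Proof.* The polynomial $e$ is invariant, so each $D_w$ vanishes on $eR$.

Conversely, suppose that $f\in R_d$ is killed by all $D_w$. We show by induction on $d$ that $f\in eR$. The case $d=0$ is clear. For $d>0$, each $\partial_sf$ is killed by all $D_w$, by (F1). By induction, $f-sf=\alpha_s\partial_sf\in eR$. Thus the image of $f$ in $R/eR$ is $W$-invariant.

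The space $(R/eR)_d$ has a basis of monomials $x^{\mu}$ with at least one exponent zero. The translations in $W$ act diagonally in this basis. Given such a monomial, choose $i,j$ with $\mu_i>0$ and $\mu_j=0$. There is a translation that sends $x_i\mapsto qx_i$ and $x_j\mapsto q^{-1}x_j$ and fixes the other variables. It multiplies $x^\mu$ by $q^{\mu_i}\ne1$. So $(R/eR)_d$ has no nonzero invariants, and $f\in eR$.

The $D_w$ with $\ell(w)=d$ therefore span the dual of $(R/eR)_d$. Bott's formula [Hu, §8.9] gives
$$\sum_{w\in W}z^{\ell(w)}=\prod_{i=2}^n\frac{1-z^i}{(1-z)(1-z^{i-1})}=\frac{1-z^n}{(1-z)^n}.$$
This is the Hilbert series of $R/eR$, so the spanning set is a basis. ∎

**Proof of C(1).** By (5.1) and Proposition 5.1, all the $D_w$ are linearly independent. Apply Proposition 2.1. ∎

The proof also produces the required basis. Proposition 5.1 gives homogeneous polynomials $\mathfrak S_w$ with $D_v(\mathfrak S_w)=\delta_{vw}$, which play the role of Schubert polynomials. By the proof of Proposition 2.1, the elements $\partial_{\underline p}\partial_J\mathfrak S_{x\underline pw_J}$, for $x\in X$, form a basis of $R^K$ over $R^I$.

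### The remaining realizations

**Proof of C(2).** Outside type $\tilde A$ the Coxeter graph is a tree. By (4.1), both Cartan entries on each edge are nonzero, so $V$ is symmetrizable. It is also symmetrizable in type $\tilde A$ when $q=1$. In these cases Theorem B(1) applies.

It remains to consider a root of unity $q\ne1$. By (5.1), $W$ then acts through a finite group. So the quotient of $R$ by the ideal generated by invariants of positive degree is finite dimensional. Hence $D_w=0$ for all sufficiently long $w$. For such $w$, property $(\star\star)_p$ fails for $I=J=\emptyset$ and $p=\{w\}$. ∎

**Proof of C(3).** Write $S=J\cup\{s_0\}$. By (4.1) and symmetrizability, we may rescale so that the Cartan matrix is the untwisted affine one with affine vertex $s_0$. Use Lemma 4.1 with $L=S$. The coroots are independent, so $\pi$ is surjective, and the $D_w$ and $\bar D_w$ satisfy the same linear relations. By (2.2), we may assume that $V=\bar V$.

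The null root is zero in $\bar V$. Thus the roots span a hyperplane $E$, which is the reflection representation of $W_J$. On $E$, the element $s_0$ acts as the reflection in the highest root. We have $V=E\oplus\Bbbk\omega_{s_0}$, so
$$R^J=\operatorname{Sym}(E)^{W_J}[\omega_{s_0}]=\operatorname{Sym}(E)^{W}[\omega_{s_0}].$$
Hence $D_v|_{R^J}$ is determined by its value on $\omega_{s_0}^{\ell(v)}$. It follows that the functionals $D_{x\underline pw_J}=D_{x\underline p}\circ\partial_J$, for $x\in X$ of a fixed length, span a space of dimension at most one.

They are nonzero by the classical positivity argument of [BGG], which we recall. For a reduced word $w=t_1\cdots t_d$ and $\rho=\sum_s\omega_s$, the Leibniz rule gives
$$D_w(\rho^d)=\sum_{i=1}^d\langle t_d\cdots t_{i+1}\alpha_{t_i}^\vee,\rho\rangle\;\partial_{t_1}\cdots\widehat{\partial_{t_i}}\cdots\partial_{t_d}(\rho^{d-1}).$$
The coroots appearing here are positive, so the coefficients are positive integers. Each composite is zero or equals some $\partial_v$ with $\ell(v)=d-1$, and the latter holds for $i=1$. By induction, $D_w(\rho^d)$ is a positive integer.

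The lengths of elements of $X$ take exactly the values $0,1,\dots,\ell(w_I)-\ell(w_K)$. Functionals of different degrees are independent. So at $\xi=0$ the span in (2.2) has dimension $\ell(w_I)-\ell(w_K)+1$. The graded Nakayama lemma completes the proof. ∎

**Example.** In Soergel's realization of $\tilde A_{n-1}$, take $J=S\setminus\{s_0\}$, $I=S\setminus\{s_j\}$ and $\underline p=1$. Then $C_p$ needs $\binom nj-j(n-j)-1$ generators. For $n=4$ and $j=2$ this number is $1$. So reflection faithfulness does not even imply $(\star)$ when $I\cup J$ is not finitary.

## 6. Proof of Theorem D

Suppose $H_s=H_t$ for some $s\neq t$ in $S$. Then $D_s$ vanishes on $R^t$, so $(\star\star)$ fails for the identity $(\{s\},\{t\})$-coset. This was observed in [EKLP, Lemma 4.22].

Now suppose the $H_s$ are distinct. We claim that
$$R=R^s+R^t\qquad(s\ne t).\tag{6.1}$$

Let $U\subset V^*$ be the plane spanned by $\alpha_s^\vee$ and $\alpha_t^\vee$, and put $\tau=st$. We first show that $\tau|_U$ has infinite order. If $a_{st}a_{ts}\ne4$, then $U$ has a complement fixed by $s$ and $t$, so this follows from faithfulness. If $a_{st}a_{ts}=4$, then $\tau|_U$ is unipotent. It is not the identity, since $s$ and $t$ have different $(-1)$-eigenlines, so it has infinite order.

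If $\tau^j$ preserves the line $\Bbbk\alpha_s^\vee$, its eigenvalue there is $\pm1$, because $s\tau^js=\tau^{-j}$. The same holds for $t$. If both lines had finite orbits under $\tau$, a positive power of $\tau$ would therefore be trivial on $U$. So there are infinitely many distinct hyperplanes among the $\tau^jH_s$ and $\tau^jH_t$.

Let $\phi$ be a functional on $R_d$ that vanishes on $R^s_d+R^t_d$. The polynomial function $v\mapsto\phi(v^d)$ on $V$ changes sign under both $s$ and $t$. It vanishes on all these hyperplanes, so it is zero. In characteristic zero the powers $v^d$ span $R_d$, so $\phi=0$. This proves (6.1).

By (6.1), $\partial_s(R^t)=\partial_s(R)=R^s$. By induction on length, $\partial_w(R)=R^s$ whenever the reduced word for $w$ begins with $s$. Hence $D_w\ne0$ for all $w$. Finitary sets have at most one element, so $X$ has at most one element of each length. Proposition 2.1 now gives $(\star\star)$.

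For the last assertion of the theorem, consider the following reflections of $\mathbb Q^2$, with standard basis $v_1,v_2$:
$$u=\begin{pmatrix}1&4\\0&-1\end{pmatrix},\qquad t=\begin{pmatrix}1&-4\\0&-1\end{pmatrix},\qquad r=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
They act on the real projective line by $z\mapsto-4-z$, $z\mapsto4-z$ and $z\mapsto1/z$. Assign to them the disjoint intervals $(-\infty,-2)$, $(2,\infty)$ and $(-1,1)$, respectively.

Each reflection maps the other two intervals, and the point $3/2$, into its own interval. So no nonempty word without equal adjacent letters fixes $3/2$. The group generated is thus the free product of three groups of order two.

Put $s=rur$. Then $\{s,t,r\}$ is the image of $\{u,t,r\}$ under an automorphism of the free product. We obtain a faithful realization of the universal Coxeter system with $S=\{s,t,r\}$. The lines
$$H_s=\mathbb Qv_2,\qquad H_t=\mathbb Qv_1,\qquad H_r=\mathbb Q(v_1+v_2)$$
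are distinct, so $(\star\star)$ holds. But $H_{rsr}=H_t$, although $rsr\ne t$. ∎

## 7. What remains open

For Soergel's realization of an irreducible Coxeter system, these results decide $(\star\star)$ unless all $m_{st}$ with $s\neq t$ lie in $\{2,3,\infty\}$ and both $2$ and $\infty$ occur. Theorem B covers the systems with no label $\infty$ or with a finite label at least $4$. If $\infty$ occurs and no $m_{st}$ equals $2$, then by (†) and Theorem D, property $(\star\star)$ holds exactly when $W$ is universal.

I do not classify the remaining systems, nor non-symmetrizable realizations outside the affine and universal cases. The necessary condition in Theorem B(2) is not sufficient. For example, let $I=J$ consist of four commuting generators, each joined to a fifth generator $r$ by an $\infty$-edge, and take $\underline p=r$. Then $K=\emptyset$, and Proposition 2.1 requires six independent functionals on $R^J$ in degree three. Lemma 4.2 allows only $h_3=4$.

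## References

- **[BB]** A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- **[BGG]** I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, *Russian Math. Surveys* 28 (1973), 1–26.
- **[Da]** M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
- **[De]** M. Demazure, Invariants symétriques entiers des groupes de Weyl et torsion, *Invent. Math.* 21 (1973), 287–301.
- **[El]** B. Elias, Quantum Satake in type A: part I, arXiv:1403.5570.
- **[EJY]** B. Elias, D. Juteau, B. Young, Frobenius extensions and the exotic nilCoxeter algebra for $G(m,m,3)$, arXiv:2412.18678.
- **[EKLP]** B. Elias, H. Ko, N. Libedinsky, L. Patimo, Demazure operators for double cosets, arXiv:2307.15021. Numbering follows the arXiv version.
- **[EKLP2]** B. Elias, H. Ko, N. Libedinsky, L. Patimo, Singular light leaves, arXiv:2401.03053.
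- **[ESW]** B. Elias, N. Snyder, G. Williamson, On cubes of Frobenius extensions, in *Representation Theory – Current Trends and Perspectives*, EMS, 2017.
- **[ET]** B. Elias, K. P. Thomas, Quantum Satake in type A: the general and generic case, arXiv:2609.23253.
- **[Hu]** J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
- **[KK]** B. Kostant, S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$, *Adv. Math.* 62 (1986), 187–237.
- **[Pa]** L. Patimo, A Hom formula for Soergel modules, arXiv:2504.06161.
- **[So]** W. Soergel, Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen, *J. Inst. Math. Jussieu* 6 (2007), 501–525.
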